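# A short proof of the Lin–Tran local factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Tran proved that a tropical polynomial factors uniquely into units of a positive basis whenever each cell of its regular subdivision is a Minkowski sum of members of that basis. We give a short, self-contained proof by writing the factorization down: the multiplicity of a unit is the minimum of one Minkowski coefficient along an affine subspace. The argument also leads to a necessary and sufficient condition for local factorization, answering a question of Lin and Tran.

## 1. Introduction

### 1.1 The theorem

For a polytope $P\subset\mathbb R^n$, let $h_P(y)=\max_{p\in P}p\cdot y$, and let $P^y$ be the face on which this maximum is attained. The set $P^\perp=\{y:P^y=P\}$ is a linear subspace of dimension $n-\dim P$. Write $P\equiv Q$ if $P$ is a translate of $Q$.

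A *tropical polynomial* is a function $f(x)=\max_{p\in E}(\gamma_p+p\cdot x)$, where $E\subset\mathbb Z^n$ is finite and nonempty. Its *cell at $x$* is
$$C_f(x)=\operatorname{conv}\{p\in E:\gamma_p+p\cdot x=f(x)\}.$$
These finitely many polytopes are the cells of the regular subdivision $\Delta_f$. A *product* always means a tropical product, that is, an ordinary sum of functions. As in [LT], factorizations are taken up to *monomials*, the affine functions with integer slope.

Let $\mathcal S$ be a finite set of lattice polytopes. Let $\mathbb N\mathcal S$ be the set of translates of Minkowski sums $\sum_{S\in\mathcal S}k_SS$ with integers $k_S\ge0$. Call a vector $v$ *negative* if, for every $T\in\mathcal S$, the face $T^v$ is a vertex or all of $T$. Following [LT, Definitions 24, 28, 32, 33], the set $\mathcal S$ is

* a *basis* if $\sum k_SS\equiv\sum l_SS$ implies $k_S=l_S$ for all $S$;
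* *hierarchical* if every face of every member lies in $\mathbb N\mathcal S$;
* *positive* if, for every facet normal $v$ of $\Sigma=\sum_{S\in\mathcal S}S$, at least one of $v,-v$ is negative.

A *positive basis* has all three properties. Independence is understood modulo translation. Section 4 shows that uniqueness requires this reading, and that existence holds under any reading.

An *$\mathcal S$-unit* is a polynomial with trivial subdivision whose Newton polytope is a translate of some $S\in\mathcal S$. That translate is then the cell at some point $a$, so the unit equals $h_S(x-a)$ up to a monomial. Moving $a$ within $A=a+S^\perp$ changes this function by a constant. For each $S$ and each translate $A$ of $S^\perp$, we therefore fix $a\in A$ and put
$$u_{S,A}(x)=h_S(x-a).$$
Call $f$ *locally factorizable* if all its cells lie in $\mathbb N\mathcal S$. When $\mathcal S$ is a basis, write $[P:S]$ for the coefficient of $S$ in $P\in\mathbb N\mathcal S$.

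**Theorem 1.** *Let $\mathcal S$ be a positive basis. A tropical polynomial $f$ is a product of $\mathcal S$-units if and only if it is locally factorizable. The factorization is unique up to order and monomials: the multiplicity of $u_{S,A}$ is*
$$\mu_f(S,A)=\min_{x\in A}\,[C_f(x):S].$$

Apart from the formula, this is the main theorem of Lin and Tran [LT, Theorem 1].

### 1.2 Previous work

The only earlier proof of the general theorem that I know is the original one. It splits off one unit of maximal dimension at a time. To do so, it walks through neighbouring cells to verify a divisibility criterion, which is derived from the correspondence between tropical hypersurfaces and balanced complexes [LT, Corollary 8]. It then checks that the quotient is locally factorizable and applies induction. It also uses a calculus of inequality descriptions of signed Minkowski sums [LT, Propositions 21 and 23]. Uniqueness is proved separately with the Cayley trick [LT, Proposition 25].

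Related work treats division by a given polynomial, or representations in which signs are allowed. Crowell [C] characterizes divisibility by weights on tropical hypersurfaces. Baldwin, Klemperer and Lock [BKL] represent substitutes valuations uniquely by positive and negative bids. Tran and Wang [TW] write every piecewise linear function as a linear combination of conewise linear ones. Koutschan, Ponomarchuk and Schicho [KPS] determine the least arity needed in a linear combination of maxima.

Two ideas below have precedents. Looking first at a summand of maximal dimension comes from [LT]. Constancy of a top-order local invariant along an affine subspace is used, for a different invariant, in [KPS].

### 1.3 What is new

The formula for $\mu_f$ and the proof in Section 2 are new. We show that the minima $\mu_f$ recover the multiplicities of a product, and that they determine any locally factorizable polynomial. Existence and uniqueness follow together. We never divide by a factor, so we need no divisibility criterion and no analysis of quotients. Nor do we use balancing, signed Minkowski sums, the Cayley trick, or any result of [LT].

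Section 2 is the whole proof. Sections 3 and 4 add three consequences of the method:

* an exact criterion for local factorization, as asked for in [LT, §7];
* the rational factorization theorem [LT, Theorem 2] without positivity;
* the existence part of Theorem 1 without independence.

## 2. Proof of Theorem 1

### Elementary facts

**(a)** Maximizing a sum gives $(P+Q)^y=P^y+Q^y$ and $C_{f+g}(x)=C_f(x)+C_g(x)$. The cell of $h_T(x-b)$ at $x$ is $T^{x-b}$. If $Q$ is a Minkowski summand of $P$, then $P^\perp\subseteq Q^\perp$.

**(b)** Only terms that are maximal at $x$ can be maximal near $x$. So for fixed $x$ and all small $y$,
$$f(x+y)=f(x)+h_{C_f(x)}(y),\qquad C_f(x+y)=C_f(x)^y .$$
In particular, if $T^v$ is a vertex, then $T^{v'}=T^v$ for all $v'$ near $v$.

**(c)** For a subspace $W$, the points $x$ with $C_f(x)^\perp\subseteq W$ lie in finitely many translates of $W$. Indeed, there are finitely many cells. If $C_f(x)=C_f(x')=C$, then $p\cdot(x-x')=f(x)-f(x')$ for every vertex $p$ of $C$, so $x-x'\in C^\perp$.

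Now let $\mathcal S$ be a hierarchical basis. Coefficients are additive under Minkowski sums, so (a) gives
$$[P^y:S]=\sum_{T\in\mathcal S}[P:T]\,[T^y:S]\qquad(P\in\mathbb N\mathcal S).\tag{1}$$
A face $T^y$ either equals $T$ or has smaller dimension. Hence, for $S,T\in\mathcal S$ with $\dim T\le\dim S$,
$$[T^y:S]=\begin{cases}1&\text{if }T=S\text{ and }y\in S^\perp,\\0&\text{otherwise.}\end{cases}\tag{2}$$

Positivity enters only in Step 1.

### Step 1. A direction that avoids the larger polytopes

*For each $S\in\mathcal S$ there is $w\in S^\perp$ such that $T^w$ is a vertex for every $T\in\mathcal S$ with $S^\perp\not\subseteq T^\perp$. This includes every $T$ with $\dim T>\dim S$.*

Let $y\in S^\perp$. By the usual description of normal cones, $y$ is a linear combination of a vector in $\Sigma^\perp$ and the normals of the facets of $\Sigma$ that contain $\Sigma^y$. Those facets contain a translate of $S$, because $S=S^y$ is a summand of $\Sigma^y$. So all these vectors lie in $S^\perp$. Each is negative up to sign, by positivity and because vectors in $\Sigma^\perp$ are negative. Thus $S^\perp$ is spanned by negative vectors $v_1,\dots,v_k$.

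Put $w=\sum_j\varepsilon^jv_j$ with $\varepsilon>0$ small. If $j$ is the first index with $v_j\notin T^\perp$, then $T^{v_j}$ is a vertex, and $T^w=T^{v_j}$ by (b).

### Step 2. The minima recover the multiplicities of a product

*Let $g=\sum m(T,B)\,u_{T,B}$ be a finite sum with integers $m(T,B)\ge0$. Then $g$ is locally factorizable and $\mu_g=m$.*

Let $b$ denote the base point of $B$. By (a), $C_g(x)=\sum m(T,B)\,T^{x-b}$, which lies in $\mathbb N\mathcal S$. Fix $(S,A)$ and consider
$$[C_g(x):S]=\sum_{T,B} m(T,B)\,[T^{x-b}:S]\qquad(x\in A).$$
By (2), the terms with $\dim T\le\dim S$ add up to $m(S,A)$. The other terms are nonnegative. They all vanish at $x=a+tw$ for large $t$, with $w$ as in Step 1, since then $T^{x-b}=T^{w+(a-b)/t}$ is a vertex. So the minimum over $A$ is $m(S,A)$.

### Step 3. The minima determine the polynomial

*If $f$ and $g$ are locally factorizable and $\mu_f=\mu_g$, then $f-g$ is a monomial.*

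Put $d_T(x)=[C_f(x):T]-[C_g(x):T]$. Suppose that some $d_S$ is not identically zero, and choose such an $S$ of largest dimension. For any $x$ and all small $y\in S^\perp$, (b) and (1) give
$$d_S(x+y)=\sum_T d_T(x)\,[T^y:S]=d_S(x).\tag{3}$$
For the second equality, the terms with $\dim T>\dim S$ vanish by the choice of $S$, and (2) evaluates the rest.

So $d_S$ is locally constant, hence constant, on each translate $A$ of $S^\perp$. This constant is $\mu_f(S,A)-\mu_g(S,A)=0$, a contradiction.

Thus $C_f(x)\equiv C_g(x)$ for every $x$. By (b), $f-g$ is affine with integer slope near every point. It is therefore a monomial.

### Step 4. Conclusion

Let $f$ be locally factorizable. If $\mu_f(S,A)>0$, then $C_f(x)^\perp\subseteq S^\perp$ for $x\in A$. By (c), this happens for only finitely many pairs $(S,A)$. So
$$g=\sum_{S,A}\mu_f(S,A)\,u_{S,A}$$
is a product of units. Step 2 gives $\mu_g=\mu_f$, and Step 3 gives $f=g$ up to a monomial.

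Conversely, Step 2 shows that every product $f$ of units is locally factorizable, and that every factorization of $f$ has the multiplicities $\mu_f$. ∎

## 3. Without positivity

In this section $\mathcal S$ is any hierarchical basis. Let $\mathbb Z\mathcal S$ be the set of polytopes $P$ such that $P+Q\in\mathbb N\mathcal S$ for some $Q\in\mathbb N\mathcal S$.

**Proposition 2.**

1. *Two products of units that differ by a monomial have the same multiplicities.*
2. *A polynomial $f$ satisfies $f+g'=g$ for some products of units $g,g'$ if and only if all its cells lie in $\mathbb Z\mathcal S$. The pair $(g,g')$ is unique after common units are cancelled.*

*Proof.* For part 1, suppose the multiplicities differ at $(S,A)$, with $\dim S$ as large as possible. By (2), the two cells at a point of $A$ have different coefficients of $S$. This is impossible, since they are translates.

In part 2, necessity follows from (a) and uniqueness from part 1. For sufficiency, extend the coefficients additively to $\mathbb Z\mathcal S$. Then (1) still holds. Also, $[P:S]\ne0$ still implies $P^\perp\subseteq S^\perp$: for $y\in P^\perp$, (1) gives some $T$ with $[T^y:S]\ne0$, so $y\in(T^y)^\perp\subseteq S^\perp$.

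Start with $g=g'=0$, and put $d_T(x)=[C_{f+g'}(x):T]-[C_g(x):T]$. We make the functions $d_S$ vanish one at a time, in order of nonincreasing dimension. When we reach $S$, (3) shows that $d_S$ has a constant value $d_A$ on each translate $A$ of $S^\perp$. By (c), only finitely many $d_A$ are nonzero. Add $|d_A|\,u_{S,A}$ to $g$ if $d_A>0$, and to $g'$ if $d_A<0$. By (2), this makes $d_S$ zero and leaves the earlier $d_T$ zero. At the end, $f+g'-g$ is a monomial, as in Step 3. ∎

Lin and Tran observe that unique and local factorization forces $\mathcal S$ to be a hierarchical basis [LT, Lemma 30], and they ask for an exact characterization. The next theorem supplies the missing condition.

**Theorem 3.** *For a hierarchical basis $\mathcal S$, every locally factorizable polynomial is a product of units if and only if the following holds.*

> **(E)** *For each $S\in\mathcal S$ there is $w\in S^\perp$ such that $[F:S]=0$ whenever $F$ is a face of $T^w$ for some $T\in\mathcal S$ with $\dim T>\dim S$.*

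*Proof.* Condition (E) can replace Step 1. Indeed, by (b), the polytope $T^{w+(a-b)/t}$ in Step 2 is a face of $T^w$ for large $t$.

Conversely, suppose that (E) fails for $S$. Cut $S^\perp$ by the hyperplanes $(p-q)\cdot y=0$, where $p,q$ are vertices of a common member of $\mathcal S$ and $p-q$ is not orthogonal to $S^\perp$. On each open chamber $K$ of this arrangement, every face $T^y$ is independent of $y$ and has dimension at most $\dim S$.

Choose $w_K\in K$. Since (E) fails, there is $T_K\ne S$ such that $S$ occurs in a face of $T_K^{w_K}$. By dimension, that face is $T_K^{w_K}$ itself. Hence $[T_K^y:S]\ge1$ for all $y\in K$.

Let $N$ be the largest coefficient occurring in any face of $S$, and put
$$g(x)=\sum_K h_{T_K}(x+w_K)+N\sum_{R\in\mathcal S\setminus\{S\}}h_R(x).$$
We claim that $[C_g(x):R]\ge[S^x:R]$ for all $x$ and all $R\in\mathcal S$. We may assume that the right side is positive, so that $x\in(S^x)^\perp\subseteq R^\perp$.

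* If $R\ne S$, the term $Nh_R$ contributes $N$ to the left side.
* If $R=S$, the right side is $1$, and $x$ lies in the closure of some chamber $K$. Then $x+w_K\in K$, so the term indexed by $K$ contributes at least $1$.

Thus $C_g(x)=S^x+Q_x$ with $Q_x\in\mathbb N\mathcal S$. By (b), the function $f=g-h_S$ satisfies $f(x+y)=f(x)+h_{Q_x}(y)$ for small $y$. So $f$ is locally convex, hence convex. It has finitely many affine pieces, all with integer slope, so it is a tropical polynomial. Its cells are the $Q_x$, so it is locally factorizable.

If $f$ were a product of units, then $g=f+h_S$ would have one factorization containing $h_S$ and one not containing it. This contradicts Proposition 2. ∎

**Example.** Condition (E) is strictly weaker than positivity. Take the simplices $\Delta_I=\operatorname{conv}\{e_i:i\in I\}$, where $I$ ranges over the cliques of size at least two of a graph on $\{1,\dots,n\}$.

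This set is hierarchical. To see that it is a basis, suppose $\sum k_Ih_{\Delta_I}$ is linear, with $k_I\in\mathbb Z$. Its value at $-\sum_{j\in J}e_j$ is $-\sum_{I\subseteq J}k_I$. Singletons $J$ show that the linear function is zero, and induction on $|J|$ then gives $k=0$.

For (E) at $\Delta_I$, take $w$ to be zero on $I$, with distinct positive entries elsewhere. Then $\Delta_J^w$ is a vertex whenever $|J|>|I|$. So the conclusion of Theorem 1 holds for all these families.

For the complete graph on four nodes, however, $v=(1,1,0,0)$ is a facet normal of $\Sigma$. Both $v$ and $-v$ select edges of the tetrahedron. So this family is not positive, although [LT, Lemma 38] states that it is. Theorem 3 shows that it has unique and local factorization nonetheless.

## 4. Without independence

In [LT], independence is phrased as linear independence of the vectors $(h_S(v))_v$, where $v$ runs over the facet normals of $\Sigma$. For uniqueness, this must be read modulo translation. For example, the segments $[0,e_1]$, $[e_1,3e_1]$, $[e_2,e_2+3e_1]$, $[0,e_2]$ in $\mathbb R^2$ have linearly independent vectors and form a positive hierarchical set. Yet
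$$\max(0,4x_1)=2\max(0,2x_1)=\max(0,x_1)+\max(0,3x_1)$$
has two shortest factorizations. Existence does not depend on the reading.

**Proposition 4.** *If $\mathcal S$ is hierarchical and positive, then every locally factorizable $f$ is a product of $\mathcal S$-units.*

*Proof.* We repeat Section 2 with parallel members grouped together. Discard any points from $\mathcal S$, and call $S^\perp$ the *type* of $S$. Identify polytopes up to translation with their support functions modulo linear functions, so that they can be subtracted.

For $P\equiv\sum_iS_i$ with $S_i\in\mathcal S$, let $P_W$ be the sum of those $S_i$ that have type $W$. Step 1 does not use independence. For each type $W$ it gives $w\in W$ with
$$P^w\equiv\sum_{W'\supseteq W}P_{W'}.$$
By downward induction on $\dim W$, the part $P_W$ depends only on $P$. It is therefore additive in $P$. As in (2), if $\dim T^\perp\ge\dim W$, then $(T^y)_W$ is $T$ when $T^\perp=W$ and $y\in W$, and is $0$ otherwise.

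For each type $W$ and each translate $A=a+W$, the cell $C_f(a+tw)$ is constant for large $t$. Let $P(A)$ be its part of type $W$. By (c), only finitely many $P(A)$ are nonzero, so $g(x)=\sum_Ah_{P(A)}(x-a)$ is a product of units. Put $d_W(x)=C_f(x)_W-C_g(x)_W$. The computation of Step 2 gives $C_g(a+tw)_W=P(A)$ for large $t$. So $d_W$ vanishes somewhere on every translate of $W$.

Suppose that some $d_W$ is not identically zero, with $\dim W$ least. For small $y\in W$,
$$C_f(x+y)_W=C_f(x)_W+\sum_{\dim W'<\dim W}\big((C_f(x)_{W'})^y\big)_W ,$$
and likewise for $g$. The last sum is the same for $f$ and $g$, by the choice of $W$. So $d_W$ is constant on every translate of $W$, and hence zero, a contradiction. Thus $C_f(x)\equiv C_g(x)$ for all $x$, and $f-g$ is a monomial. ∎
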